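\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Corol}[Thm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}

\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QK}{\mathbb{QK}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}

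\title[A quantum Pieri type formula for motivic Chern classes]
{A quantum Pieri type formula for motivic Chern classes of Schubert cells in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Pieri formula for motivic Chern classes of Schubert cells in every partial flag variety of type $A$, in the equivariant quantum K-theory of its cotangent bundle. It covers all exterior powers of all tautological subbundles. Each coefficient, summed over all degrees, is a finite sum over chains of words with explicit rational weights. For Grassmannians and vanishing quantum parameter, the formula sums the ribbon rule of Fan, Guo, Su and Xiong in closed form. In cohomology it becomes a subtraction-free rule in terms of cycles of permutations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper extends the Pieri formula of Fan, Guo, Su and Xiong \cite[Theorem A]{FGSX} in two directions at once. Their formula multiplies the equivariant motivic Chern class of a Schubert cell in a Grassmannian by a Chern class of the dual tautological bundle. We replace the Grassmannian by an arbitrary partial flag variety of type $A$, and the ordinary product by the quantum product of the cotangent bundle.

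Motivic Chern classes were introduced by Brasselet, Sch\"urmann and Yokura \cite{BSY}, and made equivariant in \cite{FRW,AMSS}. For Schubert cells they agree, up to normalization, with K-theoretic stable envelopes of the cotangent bundle. For the ordinary product there are a Chevalley formula on any $G/P$ \cite{MNS}, puzzle rules for flags with at most four steps \cite{KZJ}, and Pieri formulas for Chern--Schwartz--MacPherson (CSM) classes of complete flag varieties \cite{FGX}.

Quantum multiplication by divisors and line bundles on these cotangent bundles is described in \cite{Su,OS}. For Grassmannians, Pushkar, Smirnov and Zeitlin \cite{PSZ} identified quantum multiplication by exterior powers with Baxter's operator, and expressed it through the generators of a quantum loop algebra. For other flag varieties the eigenvalues were found in \cite{KPSZ}. Pieri formulas in the equivariant quantum K-theory of the flag variety itself, where the motivic parameter $y$ is absent, appeared recently in \cite{FGLX,NNS}. Our subject is the coefficients in the basis of motivic Chern classes.

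Let $\mathbf n=(n_1,\ldots,n_N)$ be nonnegative integers with sum $n$, and put $d_k=n_1+\cdots+n_k$. Let $\Fl_{\mathbf n}$ be the variety of flags $V_1\subseteq\cdots\subseteq V_N=\mathbb C^n$ with $\dim V_k=d_k$. Its opposite Schubert cells $Y(v)^\circ$ are indexed by the set $\W$ of words $v=v_1\cdots v_n$ in which each letter $c$ occurs $n_c$ times. Let $\tau_1,\ldots,\tau_n$ be the characters of the diagonal torus on $\mathbb C^n$, and let $q=-y$.

The quantum ring $(\QK,*)$ depends on parameters $z_1,\ldots,z_{N-1}$. We use its Wronskian presentation, due to Rim\'anyi, Tarasov and Varchenko \cite{RTV}. It has generators $[\Lambda^r\V_k]$ and a basis $\{M_v\colon v\in\W\}$. At $z=0$ these become the exterior powers of the tautological bundles and the motivic Chern classes $\MC_y(Y(v)^\circ)$. The definitions are in Section \ref{sec2}. We write $z_{ab}=z_az_{a+1}\cdots z_{b-1}$ for $a\le b$.

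Theorem \ref{A} is phrased in terms of \emph{steps} between words. Fix $k<N$. Call the letters $1,\ldots,k$ \emph{small} and the others \emph{big}. Let $b$ be a big letter and $J$ a set of positions. For $v,v'\in\W$, we say that $v\to v'$ is a \emph{$(b,J)$-step} if, at every position $i$ with $v_i\ne v_i'$,
\begin{itemize}
\item both $v_i$ and $v'_i$ lie in $\{1,\ldots,k\}\cup\{b\}$, and
\item $v_i<v_i'\le k$ holds if and only if $i\in J$.
\end{itemize}
The case $v'=v$ is allowed. For a small letter $a$, set
\[
h_a(i)=\#\{j\le i\colon v_j=a\}-\#\{j\le i\colon v'_j=a\}.
\]
Let $K$ be an indeterminate. If $v_i'=a$ is small, put $X_i=q^{h_a(i-1)}K$ and define $\omega_i$ by the table
\[
\begin{array}{c|cc}
\omega_i& v_i=v'_i & v_i\ne v_i'\\ \hline
i\in J&1&1-X_i\\
i\notin J& X_i & X_i-1
\end{array}
\]
Let $\langle\,\cdot\,\rangle_z$ be the linear functional on polynomials in $K$ given by
\[
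\langle K^j\rangle_z=\frac{1-z}{1-q^jz}.
\]
At $z=0$ it is evaluation at $K=1$. The \emph{weight} of the step is
\begin{equation}\label{wt}
\wt_b^J(v,v')=q^{e}\prod_{a=1}^k\Big\langle\prod_{i\colon v_i'=a}\omega_i\Big\rangle_{z_{ab}},
\qquad e=\sum_{a=1}^k\ \sum_{i\colon a<v_i\le b}h_a(i).
\end{equation}

\begin{Thm}\label{A}
For every $\mathbf n$, every $v\in\W$, $1\le k<N$ and $0\le r\le d_k$, we have
\[
[\Lambda^r\V_k]*M_v=\sum_{J}\ \sum_{v=v^k\to v^{k+1}\to\cdots\to v^N=w}
\Big(\prod_{i\notin J,\ w_i\le k}\tau_i\Big)
\Big(\prod_{b=k+1}^N\wt_b^J(v^{b-1},v^b)\Big)\,M_w.
\]
Here $J$ runs over the subsets of $\{i\colon v_i\le k\}$ of size $d_k-r$, and each $v^{b-1}\to v^b$ is a $(b,J)$-step.
\end{Thm}

For example, take $\mathbf n=(1,1,1)$, $k=2$, $r=1$ and $v=123$. The choice $J=\{1\}$ allows steps to $123$, $132$, $213$ and $231$. The choice $J=\{2\}$ allows steps to $123$ and $321$. With $D_a=1-qz_{a3}$, we get
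\begin{align*}
[\V_2]*M_{123}={}&\Big(\tau_1\frac{1-z_{13}}{D_1}+\tau_2\frac{1-z_{23}}{D_2}\Big)M_{123}
-\frac{(1-q)\tau_3}{D_2}M_{132}-\frac{q(1-q)\tau_3}{D_1}M_{321}\\
&-\frac{(1-q)^2z_{23}}{D_1D_2}\big(\tau_2M_{213}+q\tau_3M_{231}\big).
\end{align*}

For a Grassmannian, $N=2$, and we identify a word with the set of positions of its letters $1$. The K-theoretic Chern classes used in \cite{FGSX} are given by
\begin{equation}\label{chern}
\sum_r\xi^rc_r(\V_1^\vee)=\sum_r(1+\xi)^{d_1-r}(-\xi)^r[\Lambda^r\V_1].
\end{equation}

\begin{Corol}\label{B}
Let $N=2$ and $h(i)=\#\{j\in I\colon j\le i\}-\#\{j\in I'\colon j\le i\}$. The coefficient of $M_{I'}$ in $\sum_r\xi^rc_r(\V_1^\vee)*M_I$ is
\[
q^{\sum_{i\notin I}h(i)}\Big\langle\prod_{i\in I'\setminus I}\xi\tau_i\big(1-q^{h(i-1)}K\big)
\prod_{i\in I'\cap I}\Big(1+\xi\big(1-q^{h(i-1)}K\tau_i\big)\Big)\Big\rangle_{z_1}.
\]
\end{Corol}

At $z_1=0$ this is a single product. It evaluates the sum over ribbon decompositions in \cite[Theorem A]{FGSX}, whose parameters are $t_i=1-\tau_i$. For instance, let $n=5$, $I=\{1,4\}$ and $I'=\{4,5\}$. The coefficient of $\xi^2$ is $q^2(1-q)\tau_5(1-q\tau_4)$, which is the sum of the two terms indexed by $(3,3)$ in the example following that theorem.

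\begin{Corol}\label{C}
The coefficients in Theorem \ref{A} are rational in $z$. They have at most simple poles, along $q^jz_{ab}=1$ with $a\le k<b$ and $1\le j\le n_a$. For the complete flag variety, the factor of $a$ in \eqref{wt} is
\[
\begin{array}{c|ccc}
& a\text{ stays} & a\text{ moves right} & a\text{ moves left}\\ \hline
i\in J&1&\dfrac{1-q}{1-qz_{ab}}&\dfrac{(1-q)z_{ab}}{1-qz_{ab}}\rule{0pt}{18pt}\\[10pt]
i\notin J&\dfrac{1-z_{ab}}{1-qz_{ab}}&\dfrac{q-1}{1-qz_{ab}}&\dfrac{(q-1)z_{ab}}{1-qz_{ab}}
\end{array}
\]
where $i$ is the position of $a$ in $v'$.
\end{Corol}

The terms in Theorem \ref{A} carry signs, and for $N>2$ we do not claim that they are free of cancellation. In cohomology all signs disappear. Let $M_v^H$ be the cohomological limit of $M_v$, with equivariant parameters $t_i$ and $\hbar$ (Section \ref{sec7}). At $z=0$ and $\hbar=1$ it is the CSM class of $Y(v)^\circ$. Write $\chi(\cdot)$ for the indicator of a condition. For a cycle $C$ of a permutation $\pi\in S_n$ and a big letter $b$, put
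\[
\varpi_b(C)=\prod_{i\in C,\ v_i\le k}\frac{\hbar\,z_{v_ib}^{\chi(\pi(i)\le i)}}{1-z_{v_ib}}.
\]
If $v$ has a big letter $b$ at some position of $C$, let $\wt(C)=\varpi_b(C)$. Otherwise let $\wt(C)=\sum_{b>k}\varpi_b(C)$, and add $\xi+t_i$ to this when $C=\{i\}$ is a fixed point.

\begin{Thm}\label{D}
For every $\mathbf n$, every $v\in\W$ and $1\le k<N$, we have
\[
\sum_r\xi^{d_k-r}c_r(\V_k^\vee)*M_v^H=\sum_\pi\Big(\prod_{C\text{ a cycle of }\pi}\wt(C)\Big)M^H_{\pi v}.
\]
Here $(\pi v)_{\pi(i)}=v_i$, and $\pi$ runs over the permutations in which each cycle contains at most one position where $v$ is big.
\end{Thm}

For complete flags, different $\pi$ give different words, so each coefficient is one product. Theorem \ref{D} is a quantum extension of the Chern class case of \cite[Theorem A]{FGX}. We do not treat other Lie types.

To prove Theorem \ref{A}, we characterize the matrix of coefficients by four properties and then construct a matrix that has them. The construction is a trace over $q$-oscillators. This method of building Baxter operators goes back to \cite{BLZ}. Higher rank versions are in \cite{BFLMS,Ts}, and their spectra are studied in \cite{FH}. The elementary oscillator matrix that we use is also standard; see \cite{BS}. Our contribution is a form of the operator, factored over the big letters, whose trace can be evaluated explicitly, together with a direct proof that it gives the Pieri coefficients. The characterization is a rigidity argument, in the spirit of those in \cite{AO,FGX}.

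Section \ref{sec2} defines the quantum ring and its basis, and Section \ref{sec3} treats the symmetries of this basis. The characterization is proved in Section \ref{sec4}, and the construction occupies Section \ref{sec5}. Section \ref{sec6} proves Theorem \ref{A} and its corollaries. Section \ref{sec7} proves Theorem \ref{D}.

\section{Geometric background}\label{sec2}

\subsection{Schubert cells}
A word $v\in\W$ gives the torus fixed flag with $V_k=\operatorname{span}(e_i\colon v_i\le k)$. The cell $Y(v)^\circ$ is its orbit under the invertible lower triangular matrices. We order $\W$ lexicographically.

Let $R=\mathbb Q(q)[\tau_1,\ldots,\tau_n]$, let $\FF$ be its fraction field, and let $\OO\subset\FF$ be the localization of $R$ at the prime ideal $(\tau_1)$. Congruences are modulo $(z_1,\ldots,z_{N-1})$. A series in $z$ is \emph{homogeneous of degree $r$} if all its coefficients are homogeneous of degree $r$ in the $\tau_i$.

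\subsection{Quantum K-theory}
For $1\le c\le N$, let $f_c(u)=1+f_{c,1}u+\cdots+f_{c,n_c}u^{n_c}$ have indeterminate coefficients. Put $Q_0=1$ and
\begin{equation}\label{Wr}
Q_k(u)=\frac{\det\big(z_{cN}^{\,j-1}f_c(q^{j-1}u)\big)_{1\le c,j\le k}}{\det\big(z_{cN}^{\,j-1}\big)_{1\le c,j\le k}}=\sum_{r=0}^{d_k}Q_{k,r}u^r.
\end{equation}
Dividing both determinants by $\prod_cz_{cN}^{c-1}$ shows that $Q_k$ is a power series in $z$, with $Q_k(0)=1$ and $Q_k(u)\equiv\prod_{c\le k}f_c(q^{c-1}u)$. Let $\mathcal Q$ be the quotient of $R[f_{c,r}][[z]]$ by the coefficients of the relation
\begin{equation}\label{rel}
Q_N(u)=\prod_{i=1}^n(1+u\tau_i).
\end{equation}
We define
\[
\QK=\mathcal Q\otimes_{R[[z]]}\FF[[z]],\qquad [\Lambda^r\V_k]=Q_{k,r}.
\]
At $z=0$ this is the Whitney presentation of the localized equivariant K-theory of $\Fl_{\mathbf n}$.

\begin{Lemma}\label{points}
\begin{enumerate}[\rm(i)]
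\item For each $p\in\W$, relation \eqref{rel} has a unique solution $f^p$ over $\FF[[z]]$ with $f^p_c(q^{c-1}u)\equiv\prod_{p_i=c}(1+u\tau_i)$. Each $f^p_{c,r}$ is homogeneous of degree $r$.
\item This solution is defined over $\OO[[z]]$. At $\tau_1=0$ it becomes the solution attached to the word $p_2\cdots p_n$ and the parameters $\tau_2,\ldots,\tau_n$.
\item The $R[[z]]$-module $\mathcal Q$ is free of rank $|\W|$, and evaluation at the $f^p$ gives $\QK\cong\FF[[z]]^{\W}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At $z=0$, the Jacobian of \eqref{rel} at the given point is a product of resultants. Up to a sign and a power of $q$, it equals $\prod_{p_i<p_j}(\tau_i-\tau_j)$, which is a unit of $\OO$. Hensel's lemma gives existence over $\OO[[z]]$, and uniqueness both over $\FF$ and over the residue field of $\OO$. Uniqueness gives homogeneity. It also gives (ii), since the solution for the shorter word solves \eqref{rel} at $\tau_1=0$.

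Polynomials invariant under $S_{n_1}\times\cdots\times S_{n_N}$ form a free module of rank $|\W|$ over the symmetric polynomials. Hence $\mathcal Q/(z)$ is free of that rank over $R$. Lifts of a basis generate $\mathcal Q$, by completeness. Their values at the $|\W|$ points form a matrix that is invertible over $\FF$ at $z=0$, because the points are distinct there. This proves (iii).
\end{proof}

Let $Q_k^p$ be the value of $Q_k$ at $f^p$. By Hensel's lemma,
\[
Q_k^p(u)=\prod_{i\colon p_i\le k}(1+u\alpha_i^{(k)}),\qquad \alpha^{(k)}_i\in\FF[[z]],\quad\alpha_i^{(k)}\equiv\tau_i.
\]
We call the $\alpha_i^{(k)}$ the \emph{roots of level $k$} of $p$. They are homogeneous of degree one, and the roots of level $N$ are the $\tau_i$.

\begin{Lemma}\label{bethe}
Let $k<N$. If $p_i\le k$, then $\alpha_i^{(k+1)}-\alpha_i^{(k)}$ is $z_{p_i,k+1}$ times a unit. Every root $\sigma$ of level $k$ satisfies
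\begin{equation}\label{BE}
\prod_\beta\frac{\beta-\sigma}{\beta-q\sigma}\ \prod_{\sigma'\ne\sigma}\frac{q\sigma-\sigma'}{\sigma-q\sigma'}\ \prod_\gamma\frac{\sigma-q\gamma}{\sigma-\gamma}=q^{-n_{k+1}}z_k,
\end{equation}
where $\beta$, $\sigma'$ and $\gamma$ run over the roots of levels $k+1$, $k$ and $k-1$.
\end{Lemma}

\begin{proof}
Define $\widetilde Q_k$ by \eqref{Wr}, with the row $c=k$ replaced by the row $c=k+1$. The Desnanot--Jacobi identity gives
\[
(1-z_k)Q_{k+1}(u)Q_{k-1}(qu)=Q_k(u)\widetilde Q_k(qu)-z_k\widetilde Q_k(u)Q_k(qu).
\]
Evaluate at $u_0=-1/\sigma$ and at $u_0/q$, and eliminate $\widetilde Q_k(u_0)$:
\[
Q_{k+1}(u_0)Q_k(u_0/q)Q_{k-1}(qu_0)=-z_kQ_{k+1}(u_0/q)Q_k(qu_0)Q_{k-1}(u_0).
\]
Let $\sigma=\alpha_i^{(k)}$. Apart from $z_k$, the only linear factors that are not units are $\sigma-\alpha_i^{(k+1)}$ on the left and, if $p_i<k$, $\sigma-\alpha_i^{(k-1)}$ on the right. The first assertion follows by induction on $k$. So all factors are nonzero, and dividing gives \eqref{BE}.
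\end{proof}

\subsection{Motivic Chern classes and weight functions}
For $v\in\W$, take variables $\alpha_i^{(k)}$ for $v_i\le k<N$, and set $\alpha_i^{(N)}=\tau_i$. Let $\psi_{ij}(x)$ be $1-x$, $(1-q)x$ or $1-qx$ according as $j<i$, $j=i$ or $j>i$. Put
\begin{equation}\label{U}
U_v=\prod_{k=1}^{N-1}\Bigg(\prod_{\substack{v_i\le k\\ v_j\le k+1}}\psi_{ij}\bigg(\frac{\alpha_i^{(k)}}{\alpha_j^{(k+1)}}\bigg)
\prod_{\substack{i<j\\ v_i,v_j\le k}}\frac{\alpha_i^{(k)}-q\alpha_j^{(k)}}{\alpha_i^{(k)}-\alpha_j^{(k)}}\Bigg).
\end{equation}
The \emph{weight function} $W_v$ is the sum of $U_v$ over all permutations of the variables within each level $k<N$. It is a Laurent polynomial of total degree zero, symmetric in the $d_k$ variables of each such level. We regard all $W_v$ as functions of the same variables.

Let $M_v\in\QK$ be the element whose value at $p$ is
\[
W_v\Big/\prod_{k<N}\ \prod_{\sigma,\sigma'\text{ of level }k}(1-q\sigma/\sigma'),
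\]
evaluated at the roots of $p$. The denominator is a unit that does not depend on $v$. Feh\'er, Rim\'anyi and Weber \cite[\S6]{FRW} proved that this quotient, evaluated at the K-theoretic Chern roots of the tautological bundles, equals $\MC_y(Y(v)^\circ)$ with $y=-q$. Thus $M_v\equiv\MC_y(Y(v)^\circ)$.

\begin{Rmk}
By \cite{KPSZ}, the solutions of the Bethe equations \eqref{BE} give the spectrum of the quantum tautological classes in the quasimap quantum K-theory of $T^*\Fl_{\mathbf n}$. By \cite{AO}, weight functions are the descendent insertions that correspond to stable envelopes. These identifications, which involve rescaling the parameters, explain the terminology. Our theorems are statements about $\QK$ as defined above, and their proofs use neither identification.
\end{Rmk}

Let $\Phi$ be the matrix whose entry $\Phi_{vp}$ is the value of $W_v$ at the roots of $p$.

\begin{Lemma}\label{tri}
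At $z=0$, the matrix $\Phi$ is upper triangular with nonzero diagonal. Hence $\Phi$ is invertible over $\FF[[z]]$, and the $M_v$ form a basis of $\QK$.
\end{Lemma}

\begin{proof}
At $z=0$, a term of $\Phi_{vp}$ places the values $\tau_l$ with $p_l\le k$ at the positions $i$ with $v_i\le k$, for each $k$. Because of the factors $1-x$, the term vanishes unless the position of each $\tau_l$ weakly increases with $k$. At level $N$ that position is $l$. So a nonzero term forces
\[
\#\{l\le i\colon p_l\le k\}\le\#\{l\le i\colon v_l\le k\}\quad\text{for all }i,k,
\]
and therefore $p\ge v$. If $p=v$, only the identity placement survives, and it is nonzero.
\end{proof}

\section{Hecke algebras and admissible matrices}\label{sec3}

We record two symmetries of the weight functions, and show that a matrix with the same symmetries is diagonalized by $\Phi$. Lemmas \ref{exch} and \ref{rot} are known in other normalizations \cite{TV,RTV}. We include proofs because the normalization matters.

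For a total order $\prec$ on the letters, let $T^\prec$ be the matrix, indexed by pairs of letters, with entries
\[
T^\prec_{cc,cc}=1,\qquad T^\prec_{cc',c'c}=q^{\chi(c<c')},\qquad T^\prec_{cc',cc'}=(1-q)\chi(c'\prec c)\qquad(c\ne c'),
\]
and all other entries zero. It satisfies the Hecke relation $T^\prec-q(T^\prec)^{-1}=1-q$. Write $T$ for the matrix of the usual order, and put
\[
\check R(x,x')=\frac{x'T-qxT^{-1}}{x'-qx}.
\]
Let $\check R_i$ be the invertible matrix $\check R(\tau_i,\tau_{i+1})$ acting on positions $i,i+1$ of words. Let $s_i$ exchange $\tau_i$ and $\tau_{i+1}$, and let $W$ be the column vector $(W_v)_{v\in\W}$.

\begin{Lemma}\label{exch}
We have $s_iW=\check R_iW$.
\end{Lemma}

\begin{proof}
Written out, the assertion says the following. If $v_i=v_{i+1}$, then $W_v$ is $s_i$-invariant. If $v_i<v_{i+1}$, and $v'$ is $v$ with these two letters exchanged, then
\[
W_v+W_{v'}\qquad\text{and}\qquad\frac{W_v-qW_{v'}}{\tau_{i+1}-q\tau_i}
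\]
are $s_i$-invariant.

Consider the product of the factors of \eqref{U} that involve a position other than $i,i+1$. It depends only on the set of variables that each level assigns to $\{i,i+1\}$, not on their order, and it is the same for $v$ and $v'$. So we may assume $n=2$.

We use induction on $N$. We have $W_{NN}=1$. For $a<N$, the pair $(W_{aN},W_{Na})$ is a symmetric multiple of $(\tau_2-q\alpha,\tau_1-\alpha)$, where $\alpha$ is the variable of level $N-1$. The assertion is clear in these cases.

Suppose both letters are less than $N$, and let $\beta_1,\beta_2$ be the variables of level $N-1$. Up to a common symmetric factor, $W_v=\mathcal I(W_v')$. Here $W'_v$ is the weight function for $N-1$ letters with top variables $\beta_1,\beta_2$, and
\[
\mathcal I(g)=\operatorname{Sym}_\beta\Big(g\cdot(\tau_1-\beta_2)(\tau_2-q\beta_1)\frac{\beta_1-q\beta_2}{\beta_1-\beta_2}\Big).
\]
The map $\mathcal I$ is linear over symmetric functions of $\beta_1,\beta_2$, and
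\begin{align*}
\mathcal I(1)&=(1+q)(\tau_1\tau_2+q\beta_1\beta_2)-q(\tau_1+\tau_2)(\beta_1+\beta_2),\\
\mathcal I(\beta_2-q\beta_1)&=(\beta_1-q\beta_2)(\beta_2-q\beta_1)(\tau_2-q\tau_1).
\end{align*}
So the required symmetries pass from $W'$ to $W$.
\end{proof}

Put $\rho v=v_2\cdots v_nv_1$ and $(\rho g)(\tau_1,\ldots,\tau_n)=g(\tau_2,\ldots,\tau_n,\tau_1)$. Set
\[
\zeta_c=q^{d_c-n}z_{cN},\qquad \Lambda^p(x)=\prod_{\gamma}\frac{x-q\gamma}{x-\gamma},
\]
where $\gamma$ runs over the roots of level $N-1$ of $p$.

\begin{Lemma}\label{rot}
After substituting the roots of $p$ for the variables of levels less than $N$, we have
\[
\rho(W_{\rho v})=\zeta_{v_1}\Lambda^p(\tau_1)\,W_v.
\]
The same holds, at the same roots, with $\tau_1,\ldots,\tau_n$ listed in any order.
\end{Lemma}

\begin{proof}
Let $c=v_1$. In a term of $W_v$, let $\sigma_c,\ldots,\sigma_{N-1},\sigma_N=\tau_1$ be the roots placed at position $1$. Moving this position to the end gives a term of $\rho(W_{\rho v})$, and this is a bijection of terms. By \eqref{U}, the term is multiplied by
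\[
\prod_{k=c}^{N-1}\Big(\prod_{\beta\ne\sigma_{k+1}}\frac{\beta-\sigma_k}{\beta-q\sigma_k}\prod_{\sigma'\ne\sigma_k}\frac{q\sigma_k-\sigma'}{\sigma_k-q\sigma'}\Big)\cdot
\prod_{k=c}^{N}\ \prod_{\gamma\ne\sigma_{k-1}}\frac{\sigma_k-q\gamma}{\sigma_k-\gamma}.
\]
Here $\beta,\sigma',\gamma$ have levels $k+1,k,k-1$, and no $\gamma$ is excluded when $k=c$. The omitted factors $\beta=\sigma_{k+1}$ and $\gamma=\sigma_{k-1}$ cancel in pairs, so we may restore them. By \eqref{BE}, the product is then $\Lambda^p(\tau_1)\prod_{k=c}^{N-1}q^{-n_{k+1}}z_k=\zeta_c\Lambda^p(\tau_1)$. The last assertion holds because \eqref{BE} is symmetric in the $\tau_i$.
\end{proof}

\begin{Def}
A matrix $\PP=(\PP_{vw})_{v,w\in\W}$ over $R[[z]]$ is \emph{admissible} if, for all $i,v,w$,
\begin{equation}\label{adm}
\check R_i\PP=(s_i\PP)\check R_i,\qquad \zeta_{v_1}\PP_{vw}=\zeta_{w_1}\,\rho(\PP_{\rho v,\rho w}).
\end{equation}
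\end{Def}

\begin{Prop}\label{diag}
If $\PP$ is admissible, then $\Phi^{-1}\PP\Phi$ is diagonal.
\end{Prop}

\begin{proof}
Let $\pi$ be a permutation of the $\tau_i$. Iterating Lemma \ref{exch} and the first relation in \eqref{adm} gives an invertible matrix $\check R_\pi$ with
\[
\pi W=\check R_\pi W,\qquad \check R_\pi\PP=(\pi\PP)\check R_\pi.
\]
Define a matrix $\Gamma$ by $(\Gamma x)_v=\zeta_{v_1}^{-1}x_{\rho v}$. The second relation in \eqref{adm} reads $\Gamma\,(\rho\PP)=\PP\,\Gamma$. Hence $\check R_\pi^{-1}\Gamma\check R_{\pi\rho}$ commutes with $\PP$. By Lemma \ref{rot}, the column $p$ of $\Phi$ is an eigenvector of this matrix, with eigenvalue $\Lambda^p(\pi\tau_1)$.

By Lemma \ref{bethe}, $\Lambda^p(\tau_i)$ is $z_{p_iN}^{-1}$ times a unit. So the tuple $(\Lambda^p(\tau_i))_i$ determines $p$. The joint eigenspaces are therefore the lines spanned by the columns of $\Phi$, and $\PP$ preserves each of them.
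\end{proof}

\section{A characterization of the Pieri coefficients}\label{sec4}

In this section we reduce the Pieri formula to four properties that can be checked without knowing the roots.

\subsection{Main result}

\begin{Th}\label{rigid}
Fix $N$. Suppose that for every $\mathbf n$ and every $k<N$ we are given a matrix $\PP_k(u)=\sum_{r=0}^{d_k}\PP_{k,r}u^r$, indexed by $\W$, with the following properties.
\begin{enumerate}[\rm(P1)]
\item Each $\PP_{k,r}$ is admissible, and its entries are homogeneous of degree $r$.
\item At $z=0$, the matrix $\PP_k(u)$ is upper triangular, with diagonal entries $\prod_{v_i\le k}(1+u\tau_i)$.
\item At $\tau_1=0$, the entry $\PP_k(u)_{vw}$ vanishes if $v_1>w_1$. If $v_1=w_1$, it equals the entry for the words $v_2\cdots v_n$, $w_2\cdots w_n$ and the parameters $\tau_2,\ldots,\tau_n$.
\item If $d_k=n$, then $\PP_{k,n}$ is the scalar $\tau_1\cdots\tau_n\prod_{a\le k<b}\frac{1-z_{ab}}{1-q^{n_a}z_{ab}}$.
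\end{enumerate}
Then $Q_k(u)*M_v=\sum_w\PP_k(u)_{vw}M_w$.
\end{Th}

\subsection{Proof of Theorem \ref{rigid}}
By Proposition \ref{diag}, the column $p$ of $\Phi$ is an eigenvector of $\PP_{k,r}$. Let $\theta^p_{k,r}\in\FF[[z]]$ be its eigenvalue. We must show that
\[
\delta^p:=\theta^p_{k,r}-Q^p_{k,r}
\]
is zero. The entries of $\Phi$ have degree zero, so $\delta^p$ is homogeneous of degree $r$. By (P2) and Lemma \ref{tri}, $\delta^p\equiv0$.

First let $r=n$, so that $d_k=n$ and $f_b=1$ for $b>k$. The coefficient of $u^{d_l}$ in $Q_l$ is
\[
\prod_{c\le l}f_{c,n_c}\prod_{a<b\le l}\frac{q^{n_b}-q^{n_a}z_{ab}}{1-z_{ab}},\qquad\text{where }f_{c,0}=1.
\]
Comparing $l=k$ with $l=N$ shows that $Q_{k,n}$ is the scalar in (P4). This settles the case $r=n$, including $n=0$. We now assume $r<n$ and use induction on $n$.

\medskip\noindent\textbf{Claim 1.} We have $\delta^p\in\tau_1\OO[[z]]$.

\begin{proof}
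Let $B=\sum_{l<N}\PP_{l,1}$, with eigenvalues $\eta^p\equiv\sum_i(N-p_i)\tau_i$. These linear forms stay distinct at $\tau_1=0$, because $p_2\cdots p_n$ determines $p$. By Hensel's lemma the $\eta^p$ lie in $\OO[[z]]$, and their differences are units. So the spectral projectors of $B$ are polynomials in $B$ over $\OO[[z]]$. Taking the trace of $\PP_{k,r}$ against them gives $\theta^p_{k,r}\in\OO[[z]]$. Hence $\PP_{k,r}=g(B)$ for a polynomial $g$ over $\OO[[z]]$ with $g(\eta^p)=\theta^p_{k,r}$.

Set $\tau_1=0$, indicate this by a bar, and let $p'=p_2\cdots p_n$. By (P3) the matrices become block triangular. By induction, the diagonal blocks for the first letter $p_1$ have a common eigenvector, on which $\bar\PP_{l,j}$ acts by $Q^{p'}_{l,j}$. The eigenvalue $\sum_lQ_{l,1}^{p'}$ of $\bar B$ agrees with $\bar\eta^p$ at $z=0$, so it equals $\bar\eta^p$. Therefore
\[
\bar\theta^p_{k,r}=\bar g(\bar\eta^p)=Q^{p'}_{k,r}=\bar Q^p_{k,r},
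\]
where the last equality is Lemma \ref{points}(ii).
\end{proof}

\noindent\textbf{Claim 2.} The $j$-th elementary symmetric function $\varepsilon_j$ of $(\delta^p)_{p\in\W}$ lies in $R[[z]]$ and is symmetric in the $\tau_i$.

\begin{proof}
Let $\mathbb L$ be the fraction field of $R[[z]]$. Each $Q_{l,d_l}$ is nonzero at every $p$, so it is invertible in the finite-dimensional algebra $\mathcal Q\otimes\mathbb L$. Hence the $W_v$ define elements of this algebra, and they form a basis by Lemma \ref{tri}. Write $Q_{k,r}W=\mathcal GW$, where $\mathcal G$ is a matrix over $\mathbb L$.

The $\delta^p$ are the eigenvalues of $\PP_{k,r}-\mathcal G$, so $\varepsilon_j\in\mathbb L$. Each $\theta^p_{k,r}$ is integral over $R[[z]]$, being an eigenvalue of a matrix over that ring. Each $Q^p_{k,r}$ is integral by Lemma \ref{points}(iii). The domain $R[[z]]$ is regular, hence integrally closed, so $\varepsilon_j\in R[[z]]$.

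The transposition $s_i$ acts on $\mathcal Q\otimes\mathbb L$ and fixes $Q_{k,r}$. Lemma \ref{exch} therefore gives $\check R_i\mathcal G=(s_i\mathcal G)\check R_i$. Together with \eqref{adm}, this shows that $s_i(\PP_{k,r}-\mathcal G)$ is conjugate to $\PP_{k,r}-\mathcal G$. So $s_i\varepsilon_j=\varepsilon_j$.
\end{proof}

By the two claims, each coefficient of $\varepsilon_j$ is a symmetric polynomial divisible by $\tau_1^j$. It is thus divisible by $(\tau_1\cdots\tau_n)^j$. Its degree is $jr<jn$, so it vanishes for every $j\ge1$. Hence all $\delta^p$ are zero.\qed

\section{Pieri type formulas}\label{sec5}

We now construct matrices that satisfy (P1)--(P4). The letters $a$ and $b$ are always small and big, respectively.

\subsection{Main result}
Let $\sE,\sF,\sK$ be the matrices, indexed by the integers $m\ge0$, with entries
\[
\sE_{m,m+1}=1,\qquad \sF_{m,m-1}=q^m-1,\qquad \sK_{m,m}=q^m,
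\]
and all other entries zero. They satisfy
\begin{equation}\label{osc}
\sE\sK=q\sK\sE,\qquad \sK\sF=q\sF\sK,\qquad \sE\sF=q\sK-1,\qquad \sF\sE=\sK-1.
\end{equation}
Take one copy $\sE_{ab},\sF_{ab},\sK_{ab}$ for each pair $a\le k<b$, acting on the entry $m_{ab}$ of an array $m=(m_{ab})$. Different copies commute. Put $\kappa_{cb}=\prod_{a\colon a<c\le b}\sK_{ab}$, which is $1$ if $c>b$.

For each $b$, define $N\times N$ matrices $S^{(b)}$ and $A^{(b)}$ by their nonzero entries:
\begin{equation}\label{SA}
\begin{aligned}
S^{(b)}_{aa}&=\sK_{ab}\kappa_{ab},&\qquad S^{(b)}_{aa'}&=\sE_{ab}\sF_{a'b}\kappa_{ab}\quad(a'<a),\\
S^{(b)}_{ab}&=\sE_{ab}\kappa_{ab},& S^{(b)}_{ba}&=\sF_{ab}\kappa_{bb},\qquad S^{(b)}_{cc}=\kappa_{cb}\quad(c>k),\\
A^{(b)}_{aa}&=\kappa_{ab},& A^{(b)}_{aa'}&=-\sE_{ab}\sF_{a'b}\kappa_{ab}\quad(a<a'\le k).
\end{aligned}
\end{equation}
Let $P$ be the diagonal projector onto the small letters, and set
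\[
S=S^{(k+1)}\cdots S^{(N)},\qquad A=A^{(k+1)}\cdots A^{(N)},\qquad G(x)=xP+(1-P),
\]
\[
L(x)=A+S\,G(x).
\]
Let $Z$ be the diagonal operator with entries $\prod_{a,b}(\zeta_a/\zeta_b)^{m_{ab}}$, and note that $\zeta_a/\zeta_b=q^{d_a-d_b}z_{ab}$. Define
\begin{equation}\label{trace}
\PP_k(u)_{vw}=\prod_{a,b}(1-z_{ab})\cdot\tr\big(Z\,L_{v_1w_1}(u\tau_1)\cdots L_{v_nw_n}(u\tau_n)\big).
\end{equation}
Only finitely many arrays $m$ contribute to each monomial in $z$.

\begin{Th}\label{main}
With $\PP_k(u)$ as in \eqref{trace}, we have $Q_k(u)*M_v=\sum_w\PP_k(u)_{vw}M_w$.
\end{Th}

For matrices $X,Y$ with operator entries, $X\otimes Y$ has the entry $X_{ij}Y_{i'j'}$ at $(ii',jj')$. Write $X_1=X\otimes1$ and $Y_2=1\otimes Y$, so that $X\otimes Y=X_1Y_2$. We need the following relation, which is proved in Subsection \ref{lemmas}.

\begin{Prop}\label{RLL}
We have $\check R(x,x')\big(L(x)\otimes L(x')\big)=\big(L(x')\otimes L(x)\big)\check R(x,x')$.
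\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
We check the hypotheses of Theorem \ref{rigid}. An entry of $S$ is a sum over itineraries of a letter through the factors $S^{(b)}$. The letter can enter or leave the value $b$ only in the factor $S^{(b)}$. It follows that $S$ is lower triangular on the small letters, upper triangular on the big letters, and has $S_{cc}=\prod_bS^{(b)}_{cc}$. The matrix $A$ is upper triangular.

(P1) The variable $x$ occurs in $L(x)$ linearly, and only in the small columns. This gives homogeneity and the bound $r\le d_k$. The first relation in \eqref{adm} follows from Proposition \ref{RLL}. By \eqref{SA}, $ZL_{cc'}=(\zeta_{c'}/\zeta_c)L_{cc'}Z$. The second relation in \eqref{adm} follows from this and the cyclicity of the trace.

(P2) At $z=0$ only $m=0$ contributes. The entry $L_{cc}(x)$ is diagonal, and its value at $m=0$ is $1+x$ for small $c$ and $1$ for big $c$. If $c>c'$, every term of $L_{cc'}$ contains some $\sF_{ab}$ but not $\sE_{ab}$, so its row $m=0$ vanishes. Apply this at the first position where $v$ and $w$ differ.

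(P3) The matrix $L(0)=A+S(1-P)$ is upper triangular, and $L_{cc}(0)=\prod_{a<c\le b}\sK_{ab}$. Lowering $n_c$ by one raises $d_a-d_b$ by one exactly when $a<c\le b$. So $ZL_{cc}(0)$ is the operator $Z$ for the shorter words.

(P4) If $d_k=n$, the coefficient of $u^n$ involves $\prod_iS_{v_iw_i}$ with all letters small. This vanishes unless $w_i\le v_i$ for all $i$, that is, unless $w=v$. In that case it equals $\prod_{a,b}\sK_{ab}^{\,d_b-d_a+n_a}$. Summing the geometric series gives the scalar in (P4).
\end{proof}

\subsection{Lemmas for the proof of Proposition \ref{RLL}}\label{lemmas}
Let $T'$ be the matrix $T^\prec$ for the order $k+1\prec\cdots\prec N\prec1\prec\cdots\prec k$.

\begin{Lemma}\label{SS}
We have $TS_1S_2=S_1S_2T'$.
\end{Lemma}

\begin{proof}
Let $\Sigma^{ab}$ be the $N\times N$ matrix whose block on the letters $a,b$ is
\[
\begin{pmatrix}\sK_{ab}&\sE_{ab}\\ \sF_{ab}\sK_{ab}&\sK_{ab}\end{pmatrix},
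\]
and which is otherwise diagonal, with entry $\sK_{ab}^{\chi(a<c<b)}$ at the letter $c$. Multiplying out gives $S^{(b)}=\Sigma^{kb}\Sigma^{k-1,b}\cdots\Sigma^{1b}$.

Suppose that $a$ immediately precedes $b$ in an order $\prec$, and that $\prec'$ exchanges them. For $\Sigma=\Sigma^{ab}$, we claim that
\begin{equation}\label{elem}
T^\prec\Sigma_1\Sigma_2=\Sigma_1\Sigma_2T^{\prec'}.
\end{equation}
Drop the subscripts $ab$ and put $\sF'=\sF\sK$. On pairs of letters from $\{a,b\}$, the entries of \eqref{elem} reduce to
\[
\sE\sK=q\sK\sE,\qquad \sK\sF'=q\sF'\sK,\qquad q\sF'\sE=\sE\sF'+(1-q)\sK^2,
\]
which follow from \eqref{osc}. Next consider pairs with exactly one letter $c\notin\{a,b\}$. The terms with the factor $1-q$ agree, because $c$ lies on the same side of $a$ and $b$ in both orders. The other terms require
\[
q^{\chi(i<c)}\Sigma_{cc}\Sigma_{ij}=q^{\chi(j<c)}\Sigma_{ij}\Sigma_{cc}\qquad(i,j\in\{a,b\}),
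\]
which again follows from \eqref{osc}. On the remaining pairs the two matrices $T^\prec,T^{\prec'}$ agree and the diagonal entries of $\Sigma$ commute. This proves \eqref{elem}.

Read from left to right, the factors $\Sigma^{ab}$ of $S$ move $k+1,\ldots,N$ in turn past $k,\ldots,1$, by adjacent exchanges. The entries of different factors commute, so the relations \eqref{elem} compose to give the lemma.
\end{proof}

\begin{Lemma}\label{schur}
The matrix $S$ is invertible, and $H=PS^{-1}P$ satisfies $AH=HA=q^{N-k}P$.
\end{Lemma}

\begin{proof}
The block of $S^{(b)}$ on the big letters is diagonal and invertible. By \eqref{osc}, its Schur complement has entries
\[
S^{(b)}_{aa'}-S^{(b)}_{ab}\kappa_{bb}^{-1}S^{(b)}_{ba'}=S^{(b)}_{aa'}-q^{-1}\sE_{ab}\kappa_{ab}\sF_{a'b}=q^{-1}A^{(b)}_{aa'}.
\]
Indeed, the middle expression is $0$ for $a'<a$, is $q^{-1}\kappa_{ab}$ for $a'=a$, and is $-q^{-1}\sE_{ab}\sF_{a'b}\kappa_{ab}$ for $a'>a$. The small block of $A^{(b)}$ is triangular with invertible diagonal. So $S^{(b)}$ is invertible, and $P(S^{(b)})^{-1}P$ is $q$ times the inverse of that block.

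In $S^{-1}=(S^{(N)})^{-1}\cdots(S^{(k+1)})^{-1}$, a letter can enter or leave the value $b$ in only one factor. So an itinerary between small letters stays small. Hence $H$ is the product of the matrices $P(S^{(b)})^{-1}P$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{SAlem}
We have $TA_1A_2=A_1A_2T'$ and $TA_1S_2=S_1A_2T'$.
\end{Lemma}

\begin{proof}
By Lemma \ref{SS}, $S_2^{-1}S_1^{-1}T=T'S_2^{-1}S_1^{-1}$. The projector $P_1P_2$ commutes with $T$ and $T'$, so $H_2H_1T=T'H_2H_1$. Multiplying on both sides by $A_1A_2$ and using Lemma \ref{schur} gives the first identity.

For distinct letters, the diagonal entry of $(T^\prec)^{-1}$ at $cc'$ vanishes unless $c\prec c'$. The small letters come first for $T$ and last for $T'$. Comparing entries, we find
\[
\Theta:=T^{-1}P_2=P_1T'^{-1},\qquad\text{and hence}\qquad\Theta=P_1\Theta P_2.
\]
By Lemma \ref{SS}, $S_1^{-1}T^{-1}S_1=S_2T'^{-1}S_2^{-1}$. Multiply by $P_1$ on the left and $P_2$ on the right to get $H_1\Theta S_1=S_2\Theta H_2$. Then multiply by $A_1$ on the left and $A_2$ on the right to get $\Theta S_1A_2=A_1S_2\Theta$. This says $T^{-1}S_1A_2=A_1S_2T'^{-1}$, which is the second identity.
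\end{proof}

\begin{proof}[Proof of Proposition \ref{RLL}]
Let $\check R'$ be defined as $\check R$, with $T'$ in place of $T$. The matrices $T$ and $T'$ differ only on the $2\times2$ blocks indexed by $ab$ and $ba$, and a check on these blocks gives
\[
\check R'(x,x')\big(G(x)\otimes G(x')\big)=\big(G(x')\otimes G(x)\big)\check R(x,x').
\]
Since $L(x)=x^{-1}(xS+A)G(x)$, it remains to prove
\[
\check R(x,x')\,(xS+A)\otimes(x'S+A)=(x'S+A)\otimes(xS+A)\,\check R'(x,x').
\]
The terms $S_1S_2$ and $A_1A_2$ match by Lemmas \ref{SS} and \ref{SAlem}. With $X=S_1A_2$ and $Y=A_1S_2$, the other terms require
\[
(x'T-qxT^{-1})(xX+x'Y)=(x'X+xY)(x'T'-qxT'^{-1}).
\]
The coefficients of $x'^2$ and $x^2$ agree because $TY=XT'$. For the coefficient of $xx'$, the Hecke relation gives
\[
TX-qT^{-1}Y=qYT'^{-1}+(1-q)X-XT'+(1-q)Y=YT'-qXT'^{-1}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{A} and Corollaries \ref{B} and \ref{C}}\label{sec6}

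It remains to evaluate the trace in Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{A}]
In \eqref{trace}, write each $L(u\tau_i)$ as $A+SG(u\tau_i)$ and expand. Let $J$ be the set of positions where $A$ is chosen. The letters at these positions are small throughout. The matrices $G$ contribute $\prod_{i\notin J,\,w_i\le k}u\tau_i$, so the coefficient of $u^r$ comes from $|J|=d_k-r$.

Expanding $A$ and $S$ as products over $b$ introduces intermediate words $v=v^k,\ldots,v^N=w$. Operators with different $b$ belong to different copies, so the trace is a product over $b$.

Consider the factor for $b$, and let $h_a$ refer to the pair $v^{b-1},v^b$. By \eqref{SA}, the letters at each position must obey the two conditions for a $(b,J)$-step. If the $(a,b)$ index starts at $m_{ab}$, then after position $i$ it equals $m_{ab}+h_a(i)$. It must return to $m_{ab}$, so $v^b$ is a rearrangement of $v^{b-1}$. Thus all the words lie in $\W$.

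In each entry of \eqref{SA}, the factor $\kappa$ stands on the right, so it is evaluated after its position. Exactly $d_b-d_a$ positions satisfy $a<v_i^{b-1}\le b$. The factors $\kappa$ therefore contribute
\[
q^e\prod_aq^{(d_b-d_a)m_{ab}},
\]
with $e$ as in \eqref{wt}. Multiplying by the contribution of $Z$ leaves $q^e\prod_az_{ab}^{m_{ab}}$.

The other factors of \eqref{SA} contribute $\omega_i$ at $K=q^{m_{ab}}$, for each position with $v_i^b=a$. If an index would become negative, one of these factors is $\pm(q^0-1)=0$. So we may sum over all $m_{ab}\ge0$. Finally,
\[
(1-z)\sum_{m\ge0}z^mq^{jm}=\langle K^j\rangle_z,
\]
so the factor for $b$ is $\wt_b^J(v^{b-1},v^b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
There is one small letter, so $I\to I'$ is a step exactly when $J\subseteq I\cap I'$. Summing over $J$, the coefficient of $M_{I'}$ in $Q_1(u)*M_I$ is
\[
q^{\sum_{i\notin I}h(i)}\Big\langle\prod_{i\in I'\setminus I}u\tau_i\big(q^{h(i-1)}K-1\big)\prod_{i\in I'\cap I}\big(1+u\tau_iq^{h(i-1)}K\big)\Big\rangle_{z_1}.
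\]
By \eqref{chern}, we put $u=-\xi/(1+\xi)$ and multiply each of the $d_1$ factors by $1+\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Each pair $(a,b)$ occurs once in a term of Theorem \ref{A}, through a polynomial in $K$ of degree at most $n_a$. This gives the statement on poles. If $n_a=1$, then $h_a(i-1)$ is $1$ when $a$ moves right and $0$ otherwise. The table follows from $\langle K\rangle_z=(1-z)/(1-qz)$.
\end{proof}

\section{A Pieri formula for CSM classes}\label{sec7}

We obtain Theorem \ref{D} by degenerating Theorem \ref{main}. Let $\FF_0=\mathbb Q(\hbar,t_1,\ldots,t_n)$, and embed $\FF$ in $\FF_0((\epsilon))$ by $q=e^{-\epsilon\hbar}$ and $\tau_i=e^{-\epsilon t_i}$. Write the variables as $\alpha_i^{(k)}=e^{-\epsilon x_i^{(k)}}$. Keeping the lowest order in $\epsilon$ of each linear factor turns \eqref{BE} into
\begin{equation}\label{BEH}
\prod_\beta\frac{\sigma-\beta}{\sigma-\beta+\hbar}\ \prod_{\sigma'\ne\sigma}\frac{\sigma'-\sigma-\hbar}{\sigma'-\sigma+\hbar}\ \prod_\gamma\frac{\gamma-\sigma+\hbar}{\gamma-\sigma}=z_k,
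\end{equation}
where now $\beta,\sigma,\sigma',\gamma$ denote the additive variables $x$. These are the Bethe equations for the equivariant quantum cohomology of $T^*\Fl_{\mathbf n}$; compare \cite{GRTV}.

Fix $p\in\W$. Clear denominators in \eqref{BE} and divide each linear factor by $\epsilon$. At $z=0$, near $x_i^{(k)}=t_i$, the equation for $x_i^{(k)}$ is a unit times $x_i^{(k)}-x_i^{(k+1)}$. So the Jacobian is invertible, and there is a unique solution over $\FF_0[[\epsilon,z]]$ with $x_i^{(k)}\equiv t_i$. The same Jacobian gives uniqueness over $\FF_0((\epsilon))[[z]]$, so the $e^{-\epsilon x_i^{(k)}}$ are the roots of $p$. Setting $\epsilon=0$ gives the solution of \eqref{BEH} attached to $p$.

Theorem \ref{D} is an identity in the ring $\FF_0[[z]]^{\W}$ of functions on these solutions. There $c_r(\V_k^\vee)$ is the $r$-th elementary symmetric function of the $x_i^{(k)}$. The class $M_v^H$ is obtained from the formula for $M_v$ by keeping the lowest order of each linear factor. The power of $\epsilon$ removed in this way does not depend on $v$. At $z=0$ and $\hbar=1$, this is the weight function formula for the CSM class of $Y(v)^\circ$ \cite{RV}.

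\begin{proof}[Proof of Theorem \ref{D}]
Put $u=-e^{-\epsilon\xi}$. Then
\[
Q_k(u)=\epsilon^{d_k}\prod_i(\xi+x_i^{(k)})+O(\epsilon^{d_k+1}).
\]
Let $\sD$ be the matrix with entries $\sD_{m,m-1}=m$, so that $\sE\sD-\sD\sE=1$. To first order, $\sF=-\epsilon\hbar\sD$ and $\sK=1-\epsilon\hbar\sD\sE$. By \eqref{SA}, the entries of $L(u\tau_i)$ are
\begin{align*}
L_{aa'}&=\epsilon\Big((\xi+t_i)\chi(a=a')+\hbar\sum_b\sD_{a'b}\sE_{ab}\Big)+O(\epsilon^2),& L_{ab}&=\sE_{ab}+O(\epsilon),\\
L_{ba}&=\epsilon\hbar\,\sD_{ab}+O(\epsilon^2),& L_{bb'}&=\chi(b=b')+O(\epsilon).
\end{align*}
The leading terms form the rational operator of \cite{BFLMS}. Exactly $d_k$ factors in \eqref{trace} lie in small columns. So the lowest order of Theorem \ref{main} is given by the trace of these leading terms, with $Z$ replaced by $\prod z_{ab}^{m_{ab}}$.

Write $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for this trace, multiplied by $\prod(1-z_{ab})$. For any monomial $X$ in the $\sE$'s and $\sD$'s, cyclicity gives
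\[
\langle\!\langle\sE_{ab}X\rangle\!\rangle=\frac{\langle\!\langle[\sE_{ab},X]\rangle\!\rangle}{1-z_{ab}},\qquad
\langle\!\langle\sD_{ab}X\rangle\!\rangle=\frac{z_{ab}\langle\!\langle[X,\sD_{ab}]\rangle\!\rangle}{1-z_{ab}}.
\]
By induction we obtain Wick's rule: $\langle\!\langle X\rangle\!\rangle$ is a sum over the ways of pairing each $\sE_{ab}$ with a $\sD_{ab}$. A pair has weight $1/(1-z_{ab})$ if $\sE_{ab}$ is on the left, and $z_{ab}/(1-z_{ab})$ otherwise.

Given a term and a pairing, set $\pi(i)=j$ when the $\sE$ at position $i$ is paired with the $\sD$ at position $j$. Then $w_j=v_i$, and the index $b$ is constant along each resulting chain. A chain either closes up among small letters, or runs from a position $i$ with $w_i=b$ to a position $j$ with $v_j=b$. In the second case we close it by setting $\pi(j)=i$. The positions that contribute a scalar, namely $1$ or $\xi+t_i$, are made fixed points.

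Thus $w=\pi v$, and each cycle of $\pi$ contains at most one position where $v$ is big. Conversely, such a permutation determines the term and the pairing, once we choose an index $b$ for each cycle of small letters. For a fixed small letter we may choose the scalar instead. Each $\sD$ carries a factor $\hbar$, and the $\sE$ at position $i$ is to the left of its partner exactly when $\pi(i)>i$. Summing over these choices gives $\prod_C\wt(C)$.
\end{proof}

\end{document}
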